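\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\del}{\backslash}
\newcommand{\si}{{\rm si}}
\newcommand{\co}{{\rm co}}

\begin{document}
\title{Matroids with at least one regular element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $e$ of a matroid $M$ is regular if deleting it and contracting it both give regular matroids. Seymour asked for all 3-connected non-regular matroids that have such an element, and Kingan and Lemos found those that have at least two. We solve Seymour's problem in full. Apart from $U_{2,4}$ and a dual pair of 11-element matroids, the answer consists of the complete lift matroids of graphs embedded in the projective plane, with regular matroids glued onto triangular faces.
\end{abstract}

\maketitle

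\section{Introduction}

We use the notation of Oxley \cite{Ox}. In particular, $\lambda(X)=r(X)+r(E-X)-r(M)$, and a 3-connected matroid is \emph{internally $4$-connected} if it has no 3-separation with at least four elements on each side. We identify the elements of a binary matroid with vectors over $GF(2)$. Its \emph{cycles} are the sets with sum zero, and its \emph{cocycles} are the cycles of the dual. A circuit of a graph is called a \emph{polygon}.

Suppose the ground sets of binary matroids $M_1$ and $M_2$ meet in a common triangle $\Delta$. The generalized parallel connection $P_\Delta(M_1,M_2)$ is the binary matroid on $E(M_1)\cup E(M_2)$ whose cycle space is spanned by those of $M_1$ and $M_2$. We say that $M_2$ is \emph{glued onto} $\Delta$. Deleting $\Delta$ afterwards gives the 3-sum. Gluing preserves the class of regular matroids and the class of graphic matroids, and it commutes with deleting or contracting an element not spanned by $\Delta$.

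Call $e$ a \emph{regular element} of $M$ if $M\del e$ and $M/e$ are regular. It is convenient to allow $M$ itself to be regular here. Seymour \cite[14.8.8]{Ox} asked for all 3-connected non-regular matroids with a regular element. Kingan and Lemos answered this for almost-regular matroids \cite{KL1} and for matroids with at least two regular elements \cite{KL2}. The latter, apart from four small matroids, arise from $F_7$ or $S_8$ by at most two 3-sums with regular matroids. We answer the question with no further hypothesis.

Two constructions are needed. A \emph{projective map} is a graph $G$ embedded in the projective plane so that every face is a disc bounded by a polygon. The face boundaries span a subspace $Z$ of codimension one in the cycle space of $M(G)$. Let $L(G)$ be the binary matroid on $E(G)\cup e$ whose cycles are the members of $Z$ and the sets $C\cup e$, where $C$ is a cycle of $M(G)$ outside $Z$. This is the complete lift matroid of $G$ in which the one-sided polygons are odd. If $G^*$ is the dual map, then
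\[
L(G)/e=M(G)\qquad\text{and}\qquad L(G)\del e=M^*(G^*).
\]
Thus $e$ is a regular element, while $L(G)$ is never regular (Lemma \ref{nonreg}). For example, $K_4$ with three quadrilateral faces gives $F_7^*$, and the dual map gives $F_7$.

Next, represent $R_{10}$ by the ten vectors of weight three in $GF(2)^5$, and let $L_{11}$ be obtained by adding the all-ones vector $e$. Then $L_{11}\del e=R_{10}$ and $L_{11}/e\cong M(K_5)$. Our main result is the following.

\begin{theorem}\label{main}
An element $e$ of a $3$-connected non-regular matroid $M$ is regular if and only if
\begin{enumerate}
\item[(i)] $M\cong U_{2,4}$; or
\item[(ii)] $M$ is $L_{11}$ or $L_{11}^*$, with $e$ as its distinguished element; or
\item[(iii)] for some projective map $G$, the matroid $M$ is obtained from $L(G)$, with $e$ as its distinguished element, by gluing regular matroids onto some triangular faces of $G$ and then deleting some edges of those faces.
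\end{enumerate}
In {\rm (iii)}, the set of faces used and the set of edges deleted may be empty.
\end{theorem}

\begin{corollary}\label{ifc}
An internally $4$-connected non-regular matroid has a regular element if and only if it is $U_{2,4}$, $L_{11}$, $L_{11}^*$, or $L(G)$ for a projective map $G$.
\end{corollary}

Parts of this picture are known from the theory of signed graphs. Zaslavsky \cite{Za} observed that $L(G)\del e$ is cographic, and Slilaty \cite{Sl1} related cographic signed-graphic matroids to the projective plane. Shih \cite{Sh} described the case in which $M\del e$ and $M/e$ are both graphic. The projective plane and the all-odd $K_5$, whose complete lift matroid is $L_{11}$, also appear in the theorem of Lov\'asz and Schrijver on signed graphs with no two disjoint odd polygons (see \cite{Sl2}). Each of these results starts from a graph. Our main task is to produce the graph from regularity alone.

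The proof relies on the following published theorems. The first is due to Oxley \cite[3.9]{Ox2}.

\begin{theorem}\label{oxley}
The only $3$-connected non-binary matroid with a regular element is $U_{2,4}$.
\end{theorem}

The second combines results of Seymour \cite[2.9, 4.1, 4.3]{Se}. The isomorphism is the one constructed in the proof of \cite[4.1]{Se}.

\begin{theorem}\label{sum}
Let $(X,Y)$ be a $3$-separation of a $3$-connected binary matroid $M$ with $|X|,|Y|\ge4$. Then $M=P_\Delta(M_1,M_2)\del\Delta$ for binary matroids $M_1$ on $X\cup\Delta$ and $M_2$ on $Y\cup\Delta$. Both $\si(M_1)$ and $\si(M_2)$ are $3$-connected, and $M_1$ is isomorphic to a proper minor of $M$ by a map fixing each element of $X$.
\end{theorem}

From Kingan and Lemos \cite{KL2} we use a special case of their Theorem 1.1, which rests on work of Zhou \cite{Zh}, together with their Lemma 2.3.

\begin{theorem}\label{kl}
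Let $e$ be a regular element of a $3$-connected non-regular binary matroid $M$.
\begin{enumerate}
\item[(i)] If $M$ is internally $4$-connected and is neither $F_7$ nor $F_7^*$, then $e$ is its only regular element.
\item[(ii)] In Theorem \ref{sum}, suppose $e\in X$. Then either $M_2$ is regular and $M_1$ is non-regular with regular element $e$, or $X$ is the union of a triangle and a triad that both contain $e$.
\end{enumerate}
\end{theorem}

The next theorem is due to Asano, Nishizeki and Seymour \cite{ANS}; it is recalled in this form in \cite{CZ}.

\begin{theorem}\label{ans}
Let $\Delta$ be a triangle of a $3$-connected binary matroid $M$. If $M$ has an $F_7$-minor, then it has one with $\Delta$ as a triangle. If $M$ is regular and has an $M^*(K_{3,3})$-minor, then it has one with $\Delta$ as a triangle.
\end{theorem}

We also use the Splitter Theorem and three of its standard consequences \cite{Ox,Se}.

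\begin{theorem}\label{split}
Let $M$ be a $3$-connected binary matroid.
\begin{enumerate}
\item[(i)] If $M$ is regular and has an $R_{10}$-minor, then $M\cong R_{10}$.
\item[(ii)] If $M$ is non-regular and is not $F_7^*$, then $M$ has an $F_7$-minor.
\item[(iii)] If $M$ is regular, is not cographic and is not $M(K_5)$, then $M$ has an $M(K_{3,3})$-minor.
\end{enumerate}
\end{theorem}

Section 2 shows that an $R_{10}$-minor forces outcome (ii), and that a certain 10-element minor $W$ forces a 3-separation. Section 3 shows that, without these minors, $M\del e$ is cographic. Section 4 constructs the projective map and proves Theorem \ref{main}.

\section{Understanding two small minors in the presence of a regular element}

All matroids in this section and the next are binary. We often use the following observation. If $e$ is a regular element of $M$, then every non-regular minor of $M$ contains $e$ as a regular element. Moreover, in such a minor $e$ is not a loop or a coloop and lies in no series or parallel pair.

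For a connected graph $K$, we identify sets of vertices with vectors in $GF(2)^{V(K)}$, so that an edge is the sum of its ends. For an even set $T\subseteq V(K)$, let $K+T$ be the extension of $M(K)$ by an element with vector $T$. The sides of $K_{3,3}$ are $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. Put
\[
W=K_{3,3}+\{a_1,a_2,a_3,b_1\},
\]
and call the added element $e$. The set $Q=\{e,a_1b_1,a_2b_1,a_3b_1\}$ is both a circuit and a cocircuit of $W$; we call it the \emph{quad}. A \emph{$W$-minor} always means a minor isomorphic to $W$ by a map fixing $e$.

\begin{lemma}\label{small}
\begin{enumerate}
\item[(i)] Let $K$ be $K_5$ or $K_{3,3}$, and suppose the added element of $K+T$ is regular. Then $|T|\le2$, or $K=K_{3,3}$ and $K+T$ is $R_{10}$ or $W$. The matroid $W$ is non-regular.
\item[(ii)] In a regular single-element coextension of $M(K_{3,3})$, the new element is a loop, a coloop, or in a series pair.
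\end{enumerate}
\end{lemma}

\begin{proof}
If $K=K_5$ and $|T|=4$, then contracting $T$ leaves seven distinct points in rank three, which form $F_7$. Let $K=K_{3,3}$. If $|T|=6$, we have the usual representation of $R_{10}$. If $T=\{a_1,a_2,b_1,b_2\}$, then contracting $T$ leaves seven distinct points in rank four, each containing an odd number of the $a_i$. These form $F_7^*$. Up to symmetry, the only other set with $|T|>2$ gives $W$. Deleting the edges at $b_3$ from $W$ again leaves $F_7^*$. This proves (i).

The matroid $M^*(K_{3,3})$ is the complement of two disjoint lines in $PG(3,2)$, and each of its points lies on exactly one line meeting both. Add a point $p$ of one of the two lines, and contract a point of $M^*(K_{3,3})$ whose line passes through $p$. The result simplifies to $F_7$. Dualizing gives (ii).
\end{proof}

We also need a simple fact about triads.
\begin{itemize}
\item[$(*)$] Suppose $\{e,g,h\}$ is a triad of $M$. Then $M/g\del e$ and $M/h\del e$ become the same matroid when $g$ and $h$ are identified. The vectors of $e$ in $M/g$ and $M/h$ differ by the vector of the identified element.
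\end{itemize}
This holds because each cycle through $e$ contains exactly one of $g$ and $h$.

\begin{lemma}\label{r10}
Let $e$ be a regular element of a $3$-connected non-regular matroid $M$. If $M$ has an $R_{10}$-minor, then $M$ is $L_{11}$ or $L_{11}^*$, with $e$ as its distinguished element.
\end{lemma}

\begin{proof}
View $GF(2)^5$ as the subsets of a 6-set modulo complementation. A non-zero vector then has \emph{size} 1, 2 or 3, and the symmetric group is transitive on the vectors of each size. Those of size 3 form $R_{10}$, and adding one of size 1 gives $L_{11}$. A vector $f$ of size 2 lies in exactly three triangles with elements of $R_{10}$. Hence
\begin{equation}\label{size2}
\si((R_{10}+f)/f)\cong F_7^*\quad\text{if $f$ has size 2,}
\end{equation}
since this matroid has seven points in rank four, all of odd size.

By the Splitter Theorem there is a chain $R_{10}\cong M_0,M_1,\dots,M_k=M$ of 3-connected matroids, each a single-element extension or coextension of the one before. By duality, assume $M_1=R_{10}+f$. It is non-regular by Theorem \ref{split}(i), so it contains $e$.

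Suppose $e\ne f$. Then $M_1/e$ is a regular extension of $R_{10}/e\cong M^*(K_{3,3})$. By the dual of Lemma \ref{small}(ii), $M_1$ has a triangle $\{e,f,g\}$. So $f$ has size 2. As $e$ and $g$ are parallel in $M_1/f$, \eqref{size2} shows that $M_1/f\del e$ is non-regular, a contradiction. Thus $e=f$. By \eqref{size2} it has size 1, and $M_1=L_{11}$.

Suppose $k\ge2$, and let $g$ be the new element of $M_2$. Since $M_2\del e$ is regular, it is not 3-connected, by Theorem \ref{split}(i). As $M_2$ is 3-connected, it follows that $M_2/g=L_{11}$ and that $M_2$ has a triad $\{e,g,h\}$. By $(*)$, $M_2/h$ extends $R_{10}$ by a vector $e$ of size 2. This contradicts \eqref{size2}.
\end{proof}

The next lemma is similar to a result of Mayhew, Royle and Whittle \cite[Chapter 2]{MRW} on four-element circuit-cocircuits. Their proof uses blocking sequences, while ours uses submodularity.

\begin{lemma}\label{quad}
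Let $e$ be a regular element of a matroid $M$ with no $R_{10}$-minor. Suppose $M$ has a $W$-minor $W'$ with quad $Q$. Then there is a set $X$ with $X\cap E(W')=Q$ and $\lambda_M(X)\le2$.
\end{lemma}

\begin{proof}
We use induction on $|E(M)|$. Write $W'=M/C\del D$ with $C$ independent and $D$ coindependent, and label $W'$ as $W$. If $Q$ is a circuit and a cocircuit of $M$, take $X=Q$.

Suppose $Q$ is not a cocircuit of $M$. Then, for some $x\in D$, the set $Q\cup x$ is a cocycle of $W_1=M/C\del(D-x)$. This means that the vector of $x$ contains $b_1$. Since $W_1\del e$ is regular and is not $R_{10}$, Lemma \ref{small}(i) shows that this vector has two vertices. Suppose it is $\{b_1,b_j\}$. In $W_1/e$ we may replace $b_1$ by $a_1+a_2+a_3$. The edges at $b_1$ and $b_j$ then form a $K_4$ on $\{a_1,a_2,a_3,b_j\}$, and together with $x$ they form $F_7$. This is impossible, so $x$ is parallel in $W_1$ to some $q\in Q-e$.

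Suppose instead that $Q$ is not a circuit of $M$. Then, for some $x\in C$, the set $Q\cup x$ is a cycle of $W_1=M/(C-x)\del D$. The element $x$ is not a loop or a coloop of $W_1$, and it is not in series with $e$. Applying Lemma \ref{small}(ii) to $W_1\del e$ gives an edge $h$ of $K_{3,3}$ such that $\{x,h\}$ or $\{e,x,h\}$ is a cocircuit of $W_1$. In the second case $h\notin Q$ by orthogonality. Then $(*)$ shows that $W_1/h$ is $K_{3,3}+T$ with $T$ having two vertices on each side, contrary to Lemma \ref{small}(i). In the first case $h\in Q$ by orthogonality. So $x$ is in series in $W_1$ with some $q\in Q-e$.

In either case, exchanging $q$ and $x$ gives a second $W$-minor, with quad $(Q-q)\cup x$. We finish the parallel case; the series case is the same calculation in $M^*$. Put $R=E(W')-Q$. By induction, there are partitions $(X_1,Y_1)$ of $E(M)-x$ and $(X_2,Y_2)$ of $E(M)-q$ such that
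\[
Q\subseteq X_1,\qquad (Q-q)\cup x\subseteq X_2,\qquad R\subseteq Y_1\cap Y_2,
\]
and both $\lambda_{M\del x}(X_1)$ and $\lambda_{M\del q}(X_2)$ are at most 2. The set $\{x,q\}$ is coindependent. Submodularity of the rank, applied to $X_1,X_2$ and to $Y_1,Y_2$, therefore gives
\[
\lambda_M(X_1\cup X_2)+\lambda_{M\del\{x,q\}}(X_1\cap X_2)\le4.
\]
The second term is at least $\lambda_{W'\del q}(Q-q)$, which equals 2 because $Q-q$ is an independent triad of $W'\del q$. So $X=X_1\cup X_2$ works.
\end{proof}

\section{The deletion of a regular element}

We begin with two lemmas. The first uses Camion's theorem that a totally unimodular signing of a $\{0,1\}$-matrix is unique up to multiplying rows and columns by $-1$ (see \cite{Ox}). Combining the signings of two deletions is a familiar device, as in Gerards' proof \cite{Ge} of Tutte's theorem on regular matroids.

\begin{lemma}\label{sign}
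Let $e,x,y$ be distinct elements of $M$ such that $M\del e$, $M/e$, $M\del x$ and $M\del y$ are regular. Suppose $e$ is not a loop, $E(M)-\{e,x,y\}$ is spanning, and both $M\del\{e,x,y\}$ and $M/e\del\{x,y\}$ are connected. Then $M$ is regular.
\end{lemma}

\begin{proof}
Let $M'$ be one of $M$, $M\del e$ and $M/e$, and take a standard binary representation of $M'$ with respect to a basis avoiding $x$ and $y$. Call a signing of it \emph{good} if removing either column $x$ or column $y$ leaves a totally unimodular matrix. A good signing exists, because totally unimodular signings for $M'\del x$ and $M'\del y$ can be scaled to agree on their common part.

If $M'$ is $M\del e$ or $M/e$, then every good signing is totally unimodular. To see this, scale a totally unimodular signing for $M'$ so that it agrees with the good one outside columns $x$ and $y$. Since $M'\del\{x,y\}$ is connected, a scaling that fixes this common part multiplies all of its rows by the same sign. By Camion's theorem, the two signings therefore agree up to sign in column $x$, and likewise in column $y$.

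Now let $A$ be a good signing for $M$ with respect to a basis avoiding $e$, $x$ and $y$. Removing column $e$ gives a good signing for $M\del e$. Pivoting on a non-zero entry of column $e$ and removing that row and column gives a good signing for $M/e$, because pivots preserve total unimodularity. Both matrices are thus totally unimodular. So every maximal square submatrix of $A$, whether or not it uses $e$, has determinant $0$ or $\pm1$. As $A$ contains an identity matrix, it is totally unimodular.
\end{proof}

Let $K$ be $K_5$ or $K_{3,3}$, and let $S$ be a subdivision of $K$. The \emph{branch} $P_{uv}$ is the edge set of the path that replaces the edge $uv$. For $A\subseteq E(S)$, let $\sigma(A)$ be the sum of the vectors of the edges in $A$. A \emph{point} of $P_{uv}$ is a vector
\[
u+\sigma(A)=v+\sigma(P_{uv}-A)\qquad\text{with }A\subseteq P_{uv}.
\]
It is \emph{inner} if it is neither $u$ nor $v$. Reordering the edges along a branch does not change $M(S)$, and a suitable reordering turns any given point into a vertex. Two points $u+\sigma(A)$ and $u+\sigma(A')$ can be made vertices together if one of $A$ and $A'$ contains the other.

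A \emph{reduction} keeps one edge of each branch and contracts the rest, producing $K$. It sends $u+\sigma(A)$ to $v$ if the kept edge is in $A$, and to $u$ otherwise. In particular, an inner point can be sent to either end of its branch.

\begin{lemma}\label{points}
Let $x$ be a vector spanned by $E(S)$, and suppose every reduction sends $x$ to a set of at most two vertices. Then either $x$ is the sum of two points that are not inner points of the same branch, or $K=K_5$ and $x$ is spanned by the three branches of a triangle.
\end{lemma}

\begin{proof}
Write $x=\sigma(F)$. Let $\Sigma$ be the set of edges $f$ of $K$ such that $P_f$ meets both $F$ and its complement, and let $U$ be the set of ends of these edges. The images of $x$ under reductions form a coset $\mathcal T$ of the span of $\Sigma$. Each vertex of $U$ lies in half of the members of $\mathcal T$. Averaging their sizes gives
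\begin{equation}\label{avg}
|U|/2+|T-U|\le2\qquad\text{for all }T\in\mathcal T.
\end{equation}

Fix $T\in\mathcal T$ and a reduction sending $x$ to $T$. For $f\in\Sigma$, let $A_f$ be whichever of $P_f\cap F$ and $P_f-F$ avoids the kept edge. Then $x=T+\sum_{f\in\Sigma}\sigma(A_f)$. So, for any choice of an end $u_f$ of each $f\in\Sigma$, there are inner points $z_f$ of $P_f$ with
\[
x=T+\sum_{f\in\Sigma}(u_f+z_f).
\]
It suffices to choose $T$ and the $u_f$ so that $T+\sum u_f$ has at most $2-|\Sigma|$ vertices.

This is immediate if $\Sigma=\emptyset$. If $\Sigma$ is a single edge $f$, choose $T$ containing $u_f$. If $|U|=3$, then $T\subseteq U$ by \eqref{avg}, so $\emptyset\in\mathcal T$. When $\Sigma$ is a triangle, the second outcome holds. When $\Sigma$ is a path of two edges, take $T=\emptyset$ and take both $u_f$ to be the middle vertex.

Finally, let $|U|=4$. Then every member of $\mathcal T$ is a subset of $U$ of size exactly two, so $\emptyset\notin\mathcal T$. Hence $\Sigma$ is disconnected, and so consists of two disjoint edges, and $T$ contains one end of each. Take these ends as the $u_f$.
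\end{proof}

We now come to the central step.

\begin{theorem}\label{cographic}
Let $e$ be a regular element of a $3$-connected non-regular matroid $M$ with no $R_{10}$-minor and no $W$-minor. Then $M\del e$ is cographic.
\end{theorem}

\begin{proof}
Let $M$ be a counterexample with as few elements as possible, and put $N=M\del e$. Then $|E(M)|\ge10$. In a non-regular minor, $e$ lies in no series or parallel pair. So minimality gives the following.
\begin{itemize}
\item[$(\dagger)$] If $M'$ is a proper non-regular minor of $M$ and $\si(M')$ or $\co(M')$ is 3-connected, then $M'\del e$ is cographic.
\end{itemize}

\medskip\noindent{\bf Claim 1.} {\it $M$ is internally $4$-connected.}\medskip

Suppose $(X,Y)$ is a 3-separation with $|X|,|Y|\ge4$ and $e\in X$. Assume first that $X$ is the union of a triangle $\{e,e',t\}$ and a triad $\{e,e',f\}$. In Theorem \ref{sum} we then have $\si(M_1)\cong M(K_4)$ and $M_2\cong M/f$. So $M/f$ is non-regular and $\si(M/f)$ is 3-connected. By $(\dagger)$, $N/f$ is cographic. Since $f$ and $e'$ are in series in $N$, the matroid $N$ is cographic too, a contradiction.

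Otherwise, apply Theorems \ref{sum} and \ref{kl}(ii) to $M^*$. We get $M^*=P_\Delta(M_1,M_2)\del\Delta$, where $M_2$ is regular and $M_1$ is non-regular with regular element $e$. In particular, $\Delta$ does not span $e$. By $(\dagger)$, $M_1/e$ is graphic. As $M^*/e=P_\Delta(M_1/e,M_2)\del\Delta$ is not graphic, $M_2$ is not graphic.

Neither $F_7^*$ nor $M^*(K_5)$ has a triangle. So Theorems \ref{split} and \ref{ans} show that $M_1$ has an $F_7$-minor and $M_2$ has an $M^*(K_{3,3})$-minor, each with $\Delta$ as a triangle. The $F_7$-minor contains $e$. Let $U$ be the 3-sum of these two minors, which is a minor of $M^*$, and let $Q=E(F_7)-\Delta$. Then $Q$ is a cocircuit of $U$, and $U/e\cong M^*(K_{3,3})$ with $Q-e$ as a triangle. Thus $U^*\del e\cong M(K_{3,3})$, and $e$ is the sum of the three edges at one vertex. So $U^*$ is a $W$-minor of $M$. This contradiction proves Claim 1.

\medskip
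It follows from Claim 1 that $\co(M\del g)$ and $\si(M/g)$ are 3-connected for every element $g$. So, for $g\ne e$, $(\dagger)$ gives
\begin{equation}\label{P}
\begin{aligned}
&M\del g\text{ is regular if }N\del g\text{ is not cographic, and}\\
&M/g\text{ is regular if }N/g\text{ is not cographic.}
\end{aligned}
\end{equation}
By Theorem \ref{kl}(i), $g$ is not a regular element of $M$. Hence
\begin{equation}\label{fragile}
N\del g\text{ or }N/g\text{ is cographic for every }g\in E(N).
\end{equation}

\medskip\noindent{\bf Claim 2.} {\it $N$ has a restriction $M(S)$ in which $S$ is a subdivision of $K_{3,3}$. Every such restriction spans $M$.}\medskip

Suppose $N$ has no $M(K_{3,3})$-minor. Since $N$ is connected and $\co(N)$ is 3-connected, Theorem \ref{split}(iii) gives $N=M(S)$ for a subdivision $S$ of $K_5$. By Lemma \ref{small}(i), we may apply Lemma \ref{points} to $e$. In its first outcome $M$ is graphic. In its second, $e$ and the three branches form one side of a 3-separation that violates Claim 1.

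So $N/C\del D\cong M(K_{3,3})$ for some independent set $C$ and some set $D$. By Lemma \ref{small}(ii), each $c\in C$ is a coloop or is in series with an edge of $K_{3,3}$ in $N/(C-c)\del D$. The same is then true in $N\del D$. Removing the coloops from $N\del D$ gives the required restriction. If some such restriction $M(S)$ did not span an element $g$ of $N$, it would be a restriction of both $N\del g$ and $N/g$, contrary to \eqref{fragile}. As $N$ spans $M$, Claim 2 follows.

\medskip
Let $S$ be any subdivision as in Claim 2, and let $x\in E(M)-E(S)$. Each reduction yields a minor $K_{3,3}+T$ of $M$ with $x$ as the added element. This minor is regular if $x\ne e$. In all cases $|T|\le2$, by Lemma \ref{small}(i) and our hypotheses. So $x$ is the sum of two points as in Lemma \ref{points}. Call $x$ \emph{short} if a single branch spans it. If $x$ is not short, then no branch contains both of its points.

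\medskip\noindent{\bf Claim 3.} {\it We may choose $S$ so that no element of $E(M)-E(S)$ is short.}\medskip

Suppose $x=\sigma(A)$ with $A$ contained in a branch. Then $|A|\ge2$, since $M$ is simple. If $x\ne e$, then replacing $A$ by $x$ gives a subdivision of $K_{3,3}$ in $N$ of smaller rank, contrary to Claim 2. So, for every choice of $S$, only $e$ can be short.

Suppose $e=\sigma(A)$ with $A\subseteq P=P_{a_1b_1}$, and take distinct $p,q\in A$. The pair $\{p,q\}$ is a cocircuit of $M(S)$ but not of $M$. So some $d\notin E(S)$ equals $\sigma(F)$ for a set $F$ containing exactly one of $p$ and $q$. Clearly $d\ne e$, so $d$ is not short. After reordering branches, $d$ is an edge $zy$, where $z$ is a vertex of $P$ between $p$ and $q$, and $y$ is not on $P$.

By symmetry, $y$ lies on $P_{a_1b_2}$ or is an inner vertex of $P_{a_2b_2}$. Add $d$ to $S$. In the first case, remove the part of $P_{a_1b_2}$ between $a_1$ and $y$. In the second case, remove all of $P_{a_1b_2}$. Either way we obtain a subdivision $S'$ of $K_{3,3}$ in which $z$ has degree three. The set $A$ lies in two branches of $S'$ and meets both. If also $e=\sigma(A')$ with $A'$ inside one branch of $S'$, then $A\triangle A'$ is a non-empty cycle within three branches. This is impossible, as $K_{3,3}$ has girth four. So $e$ is not short for $S'$, and Claim 3 holds.

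\medskip
Fix $S$ as in Claim 3, and put $D=E(N)-E(S)$.

\medskip\noindent{\bf Claim 4.} {\it $|D|\le1$.}\medskip

We first show that $(M\del D)/e$ is connected. Suppose $(A,B)$ is a separation of it. Then $r(A\cup e)+r(B\cup e)=r(M)+1$. Since $M(S)$ is connected, $r(A)+r(B)\ge r(M)+1$. So both $A$ and $B$ span $e$, and $\lambda_{M(S)}(A)=1$. As $M(K_{3,3})$ is 3-connected, $A$ or $B$ is contained in a branch. This contradicts Claim 3.

Now suppose $d_1$ and $d_2$ are distinct elements of $D$. By \eqref{P}, $M\del d_1$ and $M\del d_2$ are regular. The elements of $D$ are spanned by $E(S)$, and none is a loop of $M/e$. So $M\del\{e,d_1,d_2\}$ and $M/e\del\{d_1,d_2\}$ are connected. Lemma \ref{sign} shows that $M$ is regular, a contradiction. Claim 4 follows.

\medskip
The branches cannot be reordered so that all points of the elements of $D\cup e$ become vertices, for then $M$ would be graphic. Hence $D=\{d\}$ and, after relabelling, we have
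\[
d=a_1+\sigma(A)+y_0\qquad\text{and}\qquad e=a_1+\sigma(A')+w_0,
\]
where $A$ and $A'$ are incomparable subsets of $P=P_{a_1b_1}$, and $y_0$ and $w_0$ are points that are not on $P$. Choose $p\in A-A'$ and $q\in A'-A$.

Suppose $y_0$ and $w_0$ both lie on branches at $a_1$. The three branches at $a_1$ then span $d$ and $e$. Together with $d$ and $e$, they form one side of a 3-separation that violates Claim 1. The same applies to $b_1$. Thus either one of $y_0$ and $w_0$ lies on a branch at $a_1$ and the other on a branch at $b_1$, or one of them is an inner point of a branch with neither $a_1$ nor $b_1$ as an end.

Contract $P-\{p,q\}$ and all but one edge of every other branch. We can choose the kept edges so that the images $y$ and $w$ of $y_0$ and $w_0$ avoid $\{a_1,b_1\}$, and are either equal or on opposite sides of $K_{3,3}$. In the first case above, send each point to the end of its branch that is not on $P$. In the second, any choice works if the two points are inner points of the same branch. If they are not, first send the other point outside $\{a_1,b_1\}$, and then send the inner point to the opposite side.

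The resulting graph is $K_{3,3}$ with $a_1b_1$ subdivided into $p=a_1z$ and $q=zb_1$, and in it
\[
d=z+y\qquad\text{and}\qquad e=a_1+z+b_1+w.
\]
By symmetry we may take $y=b_2$, so that $w\in\{a_2,a_3,b_2\}$. Delete $a_1b_2$ and contract $a_1b_3$. The remaining edges, including $d$, form a copy of $K_{3,3}$ with sides $\{z,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. The vector of $e$ is now the four-element set $\{b_3,z,b_1,w\}$. By Lemma \ref{small}(i), $M$ has a $W$-minor. This final contradiction proves the theorem.
\end{proof}

\section{The main result}

We first check that the construction never gives a regular matroid.

\begin{lemma}\label{nonreg}
If $G$ is a projective map, then $L(G)$ is non-regular.
\end{lemma}

\begin{proof}
Suppose $A$ is a totally unimodular representation of $L(G)$. Contracting $e$ gives such a representation of $M(G)$. By Camion's theorem, we may sign the columns so that the real null space of the latter is the flow space of an orientation of $G$.

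Each face boundary is a circuit of $L(G)\del e$, so it supports a null vector of $A$. This vector is a flow on a polygon, and hence a multiple of the oriented boundary of the face. The oriented face boundaries are linearly independent over the reals, because the projective plane is not orientable. But $L(G)\del e=M^*(G^*)$ has nullity one less than the number of faces, a contradiction.
\end{proof}

The next lemma follows the method of Edmonds \cite{Ed} for recognizing dual graphs on a surface; compare \cite{Sl1}.

\begin{lemma}\label{surface}
Let $M$ be a $3$-connected non-regular binary matroid such that $M/e$ is graphic and $M\del e$ is cographic. Then $M=L(G)$ for a projective map $G$.
\end{lemma}

\begin{proof}
Write $M/e=M(G)$ and $M\del e=M^*(H)$, where $G$ and $H$ are loopless and 2-connected. Let $C$ be the set of edges at a vertex $v$ of $H$. Then $C$ is a circuit of $M\del e$, and so a cycle of $M(G)$.

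Suppose $C$ properly contains a polygon $C_1$ of $G$. Then $C_1\cup e$ and $(C-C_1)\cup e$ are cycles of $M$. Split $v$ into two vertices joined by $e$, one incident with $C_1$ and the other with $C-C_1$. The vertex stars of the new graph span the cycle space of $M$. So $M$ is cographic, a contradiction. Thus every vertex star of $H$ is a polygon of $G$. By duality, every vertex star of $G$ is a polygon of $H$.

Attach a disc to $G$ along each vertex star of $H$. Every edge lies on exactly two discs. The discs around a vertex of $G$ form a single cyclic sequence, because the star of that vertex is a polygon of $H$. We therefore obtain a closed connected surface, with Euler characteristic
\[
|V(G)|-|E(G)|+|V(H)|=r(M)-|E(G)|+\big(|E(G)|-r(M)+1\big)=1.
\]
So the surface is the projective plane and $G$ is a projective map. Its face boundaries span the cycle space of $M\del e$. As $M/e=M(G)$, we conclude that $M=L(G)$.
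\end{proof}

Let $M_0$ be a simple binary matroid containing $e$. Say that $M$ is \emph{built on} $M_0$ if it is obtained by gluing simple regular matroids $B_1,\dots,B_k$ onto triangles $\Delta_1,\dots,\Delta_k$ of $M_0\del e$, and then deleting some elements of these triangles. We allow $k=0$.

\begin{lemma}\label{absorb}
Suppose $M$ is built on $M_0$, and $M_0$ is built on $M_0'$ using a single regular matroid $B$. Then $M$ is built on $M_0'$.
\end{lemma}

\begin{proof}
Let $B$ be glued onto $\Delta$. The sets $E(M_0')$ and $E(B)$ are flats that cover $P_\Delta(M_0',B)$. So each $\Delta_i$ has two elements, and hence all three, in one of them. Glue onto $B$ every $B_i$ with $\Delta_i\subseteq E(B)$, and delete the elements outside $E(M)\cup\Delta$. This gives a simple regular matroid $B'$. Now $M$ is built on $M_0'$ using $B'$ and the remaining $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
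The element $e$ is clearly regular in (i) and (ii). In (iii), $M\del e$ and $M/e$ are obtained from $M^*(G^*)$ and $M(G)$, respectively, by gluing regular matroids onto triangles and deleting elements. So they are regular.

Conversely, let $e$ be a regular element of $M$. By Theorem \ref{oxley} and Lemma \ref{r10}, we may assume that $M$ is binary and has no $R_{10}$-minor. Consider the 3-connected matroids on which $M$ is built and which are isomorphic to minors of $M$ by maps fixing $e$. The matroid $M$ is one of them. Let $M_0$ be one with the fewest elements. It is non-regular because $M$ is. It also has $e$ as a regular element and has no $R_{10}$-minor.

Suppose $M_0$ or $M_0^*$ has a $W$-minor, with quad $Q$. By Lemma \ref{quad}, $M_0$ has a 3-separation $(X,Y)$ with $Q\subseteq X$ and $|Y|\ge6$. Since $Q$ is a circuit of a minor of $M_0$, it contains no triangle of $M_0$. So $X$ is not the four-element union of a triangle and a triad.

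By Theorems \ref{sum} and \ref{kl}(ii), $M_0=P_\Delta(M_1,M_2)\del\Delta$, where $M_2$ is regular and $M_1$ is non-regular with regular element $e$. In particular, $\Delta$ does not span $e$. Identify each element of $X\cup Y$ that is parallel to a member of $\Delta$ with that member. Then $M_0$ is built on $\si(M_1)$ using $\si(M_2)$. By Lemma \ref{absorb}, $M$ is built on $\si(M_1)$. By Theorem \ref{sum}, this contradicts the choice of $M_0$.

Hence Theorem \ref{cographic} applies to both $M_0$ and $M_0^*$. So $M_0\del e$ is cographic and $M_0/e$ is graphic. By Lemma \ref{surface}, $M_0=L(G)$ for a projective map $G$.

It remains to move the gluing onto faces. Among all projective maps $G$ such that $M$ is built on $L(G)$, choose one with the fewest edges. Since $L(G)$ is simple, $G$ has no loops. So a triangle $\Delta$ of $L(G)\del e$ is a polygon of $G$. It is a sum of face boundaries, and therefore bounds a disc.

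Suppose this disc is not a face. Let $G_2$ be the plane graph in the closed disc, and let $G_1$ be the projective map obtained by removing everything in its interior. Comparing cycle spaces gives $L(G)=P_\Delta(L(G_1),M(G_2))$. By Lemma \ref{absorb}, $M$ is built on $L(G_1)$, contrary to the choice of $G$. Thus every triangle of $L(G)\del e$ bounds a face, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ifc}]
Each listed matroid has a regular element. Conversely, by Theorem \ref{oxley} and Lemma \ref{r10}, we may assume that $M$ is binary and has no $R_{10}$-minor. By Lemma \ref{quad}, neither $M$ nor $M^*$ has a $W$-minor. Now apply Theorem \ref{cographic} to both, followed by Lemma \ref{surface}.
\end{proof}

Finally, the connectivity hypothesis can be removed.

\begin{corollary}
An element $e$ of a non-regular matroid $M$ is regular if and only if $M$ is obtained from a $3$-connected non-regular matroid described in Theorem \ref{main} by direct sums and $2$-sums with regular matroids, with $e$ never used as a basepoint.
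\end{corollary}

\begin{proof}
These operations keep $e$ regular. Conversely, suppose $e$ is regular and $M$ is not 3-connected. Write $M$ as a direct sum of smaller matroids $M_1$ and $M_2$ if it is disconnected, and as a 2-sum otherwise, with $e\in E(M_1)$. Then $M_2$ is isomorphic to a minor of $M$ that avoids $e$, since in a 2-sum any element of $E(M_1)\cap E(M)$ can play the part of the basepoint. So $M_2$ is regular, and $M_1$ is non-regular with regular element $e$. The result follows by induction.
\end{proof}

\end{document}
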